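# Wigner functions, mirror images, and matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walton conjectured that the Wigner function of a piecewise defined Hamiltonian obeys a local "⋆-eigen-⋆ equation", and that the local solutions can be matched to recover it. We settle both questions. The local equation always holds when there is one interface, but it fails inside a finite square well. No differential equation that depends only on the local potential can hold in a bounded region. For $N$ interfaces we find the replacement. The equation at $x$ is built from the Hamiltonians at the mirror images $2x-a$ of the interfaces $a$. For piecewise polynomial potentials it has order at most $4N$ in $x$, and this bound is attained. We then give linear matching conditions, for any finite number of walls, jumps and point interactions, and determine exactly when they characterize the physical Wigner functions. No pure-state condition is needed. In higher dimensions the ⋆-eigen-⋆ equation holds outside a convex obstacle, and nowhere inside a convex billiard.

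## 1 Introduction

Take a particle on a line, with a potential given by different formulas on different intervals. In wave mechanics one solves the Schrödinger equation on each interval and joins the solutions at the end points. Walls and point interactions only change the joining conditions.

This procedure breaks down in phase space. We use units $\hbar=2m=1$. A stationary Wigner function normally satisfies $H\star\rho=\rho\star H=E\rho$, where $\star$ is the Moyal product. Dias and Prata found that a single wall invalidates these equations even far from the wall, and they repaired them with a boundary potential [1]. Kryukov and Walton derived a fourth-order equation that needs no such term [2]. Walton [3] brought it to the form

$$(H-E)\star\rho\star(H-E)=0 .\tag{1}$$

He verified this ⋆-eigen-⋆ equation for Robin walls, point interactions, a potential step and a half oscillator.

Two conjectures conclude [3]. The first is that, for $H=\theta(-x)H_-+\theta(x)H_+$,

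$$(H_\pm-E)\star\rho\star(H_\pm-E)=0\qquad\text{for }\pm x>0 .\tag{2}$$

The second is that (1) can be solved region by region, and the solutions matched to give the physical Wigner function.

The obstacle to matching is that a local solution contains arbitrary functions of $p$, rather than a few constants. The closest result we know is due to Dias and Prata [4], for a free particle at one Dirichlet wall. One arbitrary function survives their boundary conditions, and they fix it with a nonlinear pure-state condition. They note that a proof is lacking once a regular potential is added. Later work developed boundary potentials [5, 6], limits of smooth walls [7], and a treatment of billiards [8]. To our knowledge, neither conjecture has been proved.

Section 2 proves (2) for arbitrary smooth potentials and contact interactions. The argument is short, and it shows why the examples of [3] succeed: each has only one interface.

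Section 3 gives our first main result, the *mirror rule*, which replaces (1) for any number of interfaces. Section 4 shows by examples that the replacement is necessary and that its order is optimal.

Section 5 gives the second main result, a *matching theorem*. The $x$-derivatives of $\rho$ must be continuous up to exponential polynomials in $p$, both at the interfaces and halfway between them. This removes the arbitrary functions, apart from one exceptional case that we identify. Finitely many linear conditions then select the physical solutions.

We conclude in Section 6. The Appendix describes the general local solution.

## 2 Midpoint form of the ⋆-eigen-⋆ equation

A phase-space function $\rho$ corresponds to a kernel $K(u,v)$ through

$$\rho(x,p)=\frac1\pi\int dy\,e^{-2ipy}K(u,v),\qquad u=x+y,\quad v=x-y .\tag{3}$$

We write $\rho[\psi,\phi]$ when $K=\psi(u)\bar\phi(v)$, and $\rho[\psi]=\rho[\psi,\psi]$.

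Derivatives are distributional. No growth condition is imposed, so scattering states are included. When (3) diverges, a statement about $\rho$ means the corresponding statement about $K$. In particular, "$\rho=0$ on $J$", for an open set $J$ of positions, means that $K=0$ where $(u+v)/2\in J$.

Under (3), the products $p\star\rho$ and $\rho\star p$ correspond to $-i\partial_uK$ and $i\partial_vK$. The products $V\star\rho$ and $\rho\star V$ correspond to $V(u)K$ and $V(v)K$. Let $D$ be an ordinary differential operator with smooth coefficients, and use the same letter for its symbol. Then

$$D\star\rho[\psi,\phi]\star\bar D=\rho[D\psi,D\phi].\tag{4}$$

If the coefficients are real, $D\star\rho\star\bar D$ has kernel $D_uD_vK$. The subscript shows the variable on which the operator acts.

**Midpoint lemma.** *$D\star\rho[\psi]\star\bar D=0$ on $J$ if and only if $J$ contains no point $(u+v)/2$ with $u,v\in\operatorname{supp}D\psi$.*

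This follows from (4), because the support of a tensor product of distributions is the product of their supports. The lemma is an exact form of the usual support property of Wigner functions (see [6, §2.1]), applied to $D\psi$. The role of chord midpoints is also familiar from Berry's work [9].

We now fix the systems to be studied. The *interfaces* $X=\{a_1<\dots<a_N\}$, $N\ge1$, divide the line into open *cells* $I_0,\dots,I_N$. The Hamiltonian in $I_j$ is $H_j=p^2+V_j(x)$, where $V_j$ is real and smooth on the whole line. For a real energy $E$, put

$$A_j=-\partial^2+V_j-E .$$

A cell behind an infinite wall is *forbidden*, and for it we put $A_j=1$. At least one cell is assumed not to be forbidden. Let $S_j$ be the space of solutions of $A_jf=0$ on the whole line.

At each interface $a$ we prescribe homogeneous linear *contact conditions* on $\psi(a^\pm)$ and $\psi'(a^\pm)$. These include ordinary continuity, Robin walls and the general point interaction.

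Let $\mathcal E$ be the space of functions that agree on each $I_j$ with an element of $S_j$ and obey the contact conditions. We call $\rho$ *physical* if it is a linear combination of functions $\rho[\psi,\phi]$ with $\psi,\phi\in\mathcal E$.

Conjecture (2) now follows. Let $X=\{0\}$ and $\psi\in\mathcal E$. The distribution $(H_+-E)\psi$ is supported in $(-\infty,0]$, whatever delta functions the contact interaction produces. Two points of that half-line never have a positive midpoint. The lemma gives (2) for $x>0$, and the case $x<0$ is symmetric.

## 3 Several interfaces: the mirror rule

Call the points $(a+b)/2$, with $a,b\in X$, the *midpoints*. They include the interfaces themselves, and they divide the line into open intervals $J$, which we call *strips*.

For $x\in J$ and $a\in X$, the mirror image $2x-a$ is never an interface. It therefore stays in one cell as $x$ runs through $J$. The cells obtained in this way are the *mirror cells* of $J$. There are at most $N$ of them.

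**Theorem 1 (mirror rule).**

(i) *Suppose that $D$ annihilates $S_j$ on $I_j$, for every mirror cell $I_j$ of $J$. Then every physical $\rho$ satisfies*

$$D\star\rho\star\bar D=0\quad\text{on }J.\tag{5}$$

(ii) *Let $\psi\in\mathcal E$ be non-smooth at every interface, and let the leading coefficient of $D$ be nonzero at the interfaces. Then $D\star\rho[\psi]\star\bar D$ does not vanish on any neighbourhood of a midpoint. If it vanishes on $J$, then $D\psi=0$ on every interval $2J-a$. If in addition the $V_j$ and the coefficients of $D$ are real analytic, then $D\psi=0$ on every mirror cell of $J$.*

*Proof.* Let $u+v=2x$ with $x\in J$. We claim that $u$ or $v$ lies in a mirror cell. Choose $t$ of smallest modulus such that $u+t$ or $v-t$ is an interface. They cannot both be interfaces, since $x$ is not a midpoint.

Suppose $u+t=a$. Then $v-t=2x-a$ lies in a mirror cell. The segment from $v$ to $v-t$ contains no interface, so $v$ lies in the same cell. The other case is symmetric, and the claim is proved.

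For $\psi,\phi\in\mathcal E$, one factor of $(D\psi)(u)\overline{(D\phi)(v)}$ therefore vanishes near each such point $(u,v)$. This proves (i).

For (ii), a distributional solution of $D\psi=0$ is smooth wherever the leading coefficient is nonzero. Hence $X\subset\operatorname{supp}D\psi$. The midpoint lemma gives the first assertion. It also shows that (5) forces $2x-a\notin\operatorname{supp}D\psi$ for all $x\in J$ and $a\in X$. In the analytic case, $D\psi$ is analytic on each cell, which gives the last assertion. ∎

The claim has two consequences that we shall use. Taking $u=v=x$ shows that the cell containing $J$ is a mirror cell. Taking $u$ large shows that at least one of $I_0$ and $I_N$ is a mirror cell.

The two unbounded strips are $I_0$ and $I_N$, and each is its own only mirror cell. So (1) is always valid in the two outer regions.

To apply (5) elsewhere, we take for $D$ a *common left multiple* of the relevant $A_j$. This means that $D=Q_jA_j$ for each of them, with differential operators $Q_j$. The notion goes back to Ore [10]. Call an operator *monic* if its leading coefficient is $\pm1$.

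Monic common multiples exist for a large class of potentials. Suppose the $V_j$ lie in a finitely generated algebra $R$ of real smooth functions that contains the constants and is closed under differentiation. Polynomial, exponential, trigonometric, Gaussian and $\operatorname{sech}^2$ pieces, in any finite combination, are of this kind.

*Any monic operators $B_1,\dots,B_k$ with coefficients in $R$ have a monic common left multiple with coefficients in $R$.*

To see this, write $\partial^r=QB_i+(\text{remainder of order less than that of }B_i)$ for each $i$. Collect the coefficients of the $k$ remainders in a vector $w_r\in R^q$, where $q$ is the sum of the orders of the $B_i$. By Hilbert's basis theorem, $R^q$ is Noetherian. Hence $w_n=\sum_{r<n}c_rw_r$ for some $n$, with $c_r\in R$. The operator $\partial^n-\sum_{r<n}c_r\partial^r$ leaves no remainders, as required.

When $R=\mathbb R[x]$, the $q+1$ vectors $w_0,\dots,w_q$ are already linearly dependent over $R$. This gives a nonzero common multiple of order at most $q$, not necessarily monic. For piecewise polynomial potentials, (5) is thus a partial differential equation with polynomial coefficients, of order at most $4N$ in $x$.

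For piecewise constant potentials the operator is explicit:

$$L_J(p)=\prod_{U}\,(p^2+U-E).\tag{6}$$

Here $U$ runs over the distinct finite values of the potential at the points $2x-a$.

## 4 Potentials with bounded regions

### 4.1 Finite square well

Let $V=U\theta(|x|-1)$ with $U>0$. Take a real even bound state, so that $\psi=Ce^{-\kappa|x|}$ for $|x|>1$, with $\kappa^2=U-E$. Then

$$(-\partial^2-E)\psi=-U\,\theta(|x|-1)\,\psi .$$

For $|x|<1$, the points $x\pm y$ both lie outside the well exactly when $|y|>1+|x|$. Equation (4) therefore gives

$$(p^2-E)\star\rho\star(p^2-E)=\frac{U^2C^2}{\pi}\operatorname{Re}\frac{e^{-2(\kappa+ip)(1+|x|)}}{\kappa+ip},\qquad |x|<1 .\tag{7}$$

The right side is positive at $p=0$. So (1) fails at every position inside the well, and the second conjecture of [3] cannot hold unchanged for two interfaces.

For $0<|x|<1$, one mirror image lies inside the well and one outside. The mirror rule gives the eighth-order equation (5), with $D=(p^2-E)(p^2+\kappa^2)$.

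### 4.2 Staircase

The order $4N$ cannot be lowered in general. Take $a_j=j$, distinct constants $V_j<E$, and ordinary continuity conditions. Put $k_j^2=E-V_j$.

Every nonzero $\psi\in\mathcal E$ is non-smooth at each $a_j$. Indeed, $\psi''$ and $\psi'''$ jump by $V_j-V_{j-1}$ times $\psi$ and $\psi'$, which cannot both vanish. The strip containing $x=N/2+3/4$ has mirror cells $I_1,\dots,I_N$.

Let $D$ have real-analytic coefficients, with the leading one nonzero at the interfaces. Suppose (5) holds on this strip for all physical $\rho$. By Theorem 1(ii), $D$ annihilates $e^{\pm ik_jx}$ on $I_j$ for $j=1,\dots,N$, and hence everywhere. These $2N$ functions are independent. So $D$ has order at least $2N$, and (5) has order at least $4N$.

### 4.3 Arbitrary exterior

The exterior of a quantum device is known to influence the Wigner function inside it [6]. We show that no differential equation escapes this influence.

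Fix $E$ and a potential $V$ that is smooth near $[a,b]$. Consider a finite sum

$$\mathcal P=\sum c_{rst}(x)\,p^r\partial_p^s\partial_x^t .$$

*Suppose that $\mathcal P\rho[\psi]=0$ at some $x\in(a,b)$, for all $p$, whenever $\psi$ is a bound state of energy $E$ of a smooth potential equal to $V$ on $[a,b]$. Then all $c_{rst}(x)$ vanish.*

Under (3), $p$ becomes $\partial_y/2i$ and $\partial_p$ becomes $-2iy$. So $\mathcal P$ becomes $\sum b_{rs}(x,y)\partial_u^r\partial_v^s$, with coefficients polynomial in $y$. This correspondence is injective.

Fix $y>b-a$, so that $u>b$ and $v<a$. Choose a real solution $\psi$ near $[a,b]$ that is nonzero at both ends. Continue it smoothly, with no zeros outside $[a,b]$, so that $|\psi|=e^{-x^2}$ far away. It is a bound state of the smooth potential that equals $V$ on $[a,b]$ and $E+\psi''/\psi$ outside.

In this construction, any finite number of derivatives of $\psi$ at $u$ and at $v$ can be chosen independently. Only the signs of $\psi(u)$ and $\psi(v)$ are fixed. The bilinear form $\sum b_{rs}\psi^{(r)}(u)\psi^{(s)}(v)$ thus vanishes on an open set, so $b_{rs}(x,y)=0$. This holds for all large $y$, and hence for all $y$.

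### 4.4 Obstacles and billiards

The midpoint lemma holds, with the same proof, in $d$ dimensions. Suppose $(H-E)\psi=0$ in an open set $\Omega$, where $H$ has a globally smooth potential. If the complement of $\Omega$ is convex, it contains the midpoints of all its pairs of points. Then (1) holds throughout $\Omega$, whatever the interaction in the obstacle.

Now let $\Omega$ be bounded and convex, with $d\ge2$. Let $\psi$ be a Dirichlet eigenfunction of $H=p^2$, extended by zero.

The support of $(H-E)\psi$ is all of $\partial\Omega$. Otherwise $\psi$ would solve the Helmholtz equation, and so be analytic, in a ball around a boundary point. As it vanishes on an open part of that ball, it would vanish on the ball and then on $\Omega$.

For $x\in\Omega$, let $r(\omega)$ be the distance from $x$ to the boundary in the direction $\omega$. The function $r(\omega)-r(-\omega)$ is continuous and odd on a connected sphere, so it has a zero. Thus $x$ is the midpoint of two boundary points, and (1) fails on every open subset of the billiard.

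## 5 Matching

### 5.1 The matching conditions

We return to one dimension. For each strip, fix a monic common left multiple $L_J$ of the operators $A_j$ of its mirror cells. On the two outer strips take $A_0$ and $A_N$. Fix also a monic common left multiple $L$ of all the $L_J$, and let $n$ be its order. All coefficients are real.

Section 3 supplies these operators when the $V_j$ lie in an algebra $R$. Other potentials are treated in Section 5.4. Every cell is a mirror cell of some strip, so $L$ annihilates every $S_j$, and $n\ge2$.

The unknown is now an arbitrary $\rho$ with a locally integrable kernel. We impose three linear conditions.

**(M1) Local equations.** On each strip, $L_J\star\rho\star\bar L_J=0$.

For $N=1$ these are just the equations (2). By the Appendix, (M1) implies that all $x$-derivatives of $\rho$ have one-sided limits at each midpoint $m$. We denote their jumps by $[\,\cdot\,]_m$.

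**(M2) Jump conditions.** At each midpoint, and for $0\le s<2n$,

$$[\partial_x^s\rho]_m=\sum_{a,b\in X,\ a+b=2m}e^{-ip(a-b)}P^s_{ab}(p),\tag{8}$$

where the $P^s_{ab}$ are unspecified polynomials.

For $N=1$ this says only that the jumps are polynomials in $p$. In general it says that $[\partial_x^sK]_m$, a distribution in $y$, is supported at the points $y=(a-b)/2$.

The contact interactions enter through the last condition. At $a=a_j$, consider the pairs in $S_{j-1}\times S_j$ that obey the contact conditions there. Their derivatives of orders $0,\dots,n-1$ at $a$ form a subspace $W_a\subset\mathbb C^{2n}$. No equation has to be solved to find $W_a$: one only differentiates $\psi''=(V-E)\psi$ at $a^\pm$.

For $a,b\in X$, define the $2n\times2n$ *corner matrix* $C_{ab}$ by the entries

$$\lim_{u\to a^{\pm},\ v\to b^{\pm}}\int dp\,e^{ip(u-v)}\big[(ip)^r\star\rho\star(-ip)^s\big]\Big(\frac{u+v}2,p\Big)=\partial_u^r\partial_v^sK(a^\pm,b^\pm).\tag{9}$$

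Here $0\le r,s<n$, and the two signs are independent. Rows are labelled by $r$ and the first sign.

**(M3) Corner conditions.** The columns of $C_{ab}$ lie in $W_a$, and its rows lie in $\overline{W_b}$.

**Theorem 2 (matching).** *Every physical $\rho$ satisfies (M1)–(M3). Conversely, let $\rho$ satisfy (M1) and (M2), and assume one of the following.*

- (a) *An outer cell is forbidden, or $V_0\not\equiv V_N$.*
- (b) *$\rho$ is square integrable, and $S_0\cap S_N$ contains no nonzero square-integrable function.*
- (c) *$\rho$ is positive, meaning that $\iint\bar\xi(u)K(u,v)\xi(v)\,du\,dv\ge0$ for all test functions $\xi$.*

*Then $\rho$ belongs to a fixed space of dimension $n^2(N+1)^2$, and the limits (9) exist. If (M3) holds, $\rho$ is physical.*

*If (a) fails, (M1)–(M3) have real unphysical solutions. These can be chosen square integrable if $S_0\cap S_N$ contains a nonzero square-integrable function.*

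Case (a) covers walls, infinite wells, steps and the half oscillator of [3]. It includes a wall with an added potential, the case left open in [4]. Case (b) covers the bound-state problem whenever the outer potentials are constant. Case (c) covers all density matrices, pure or mixed.

### 5.2 Proof of the matching theorem

*Necessity.* Let $K=\psi(u)\bar\phi(v)$ with $\psi,\phi\in\mathcal E$. Theorem 1 gives (M1), and (M3) holds by the definition of $W_a$.

For (M2), take a point $(u_0,v_0)\notin X\times X$ on the line $x=m$, say with $u_0\notin X$. Let $\tau(y)$ be a test function supported near $(u_0-v_0)/2$. Then

$$\int K(x+y,x-y)\,\tau(y)\,dy=\int\psi(2x-v)\,\bar\phi(v)\,\tau(x-v)\,dv .\tag{10}$$

The right side is smooth in $x$ near $m$, since $\psi$ is smooth near $u_0$. All jumps therefore vanish near that point, which is (M2).

*Sufficiency.* We proceed in three steps.

**Step 1.** Since $L$ is a left multiple of $L_J$, (M1) gives $L_uL_vK=0$ on every strip. By the Appendix, $L_uL_vK$ is then supported where the jumps $[\partial_x^sK]_m$, $s<2n$, are supported. Hence (M2) gives

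$$\operatorname{supp}L_uL_vK\subset X\times X .\tag{11}$$

**Step 2.** Let $\eta$ be a real test function supported away from $X$. Let $\zeta=L^{t}\eta$, where $L^t$ is the formal transpose, and put

$$f(u)=\int K(u,v)\,\zeta(v)\,dv .\tag{12}$$

We show that $f=0$. By (11), $Lf=0$ on the whole line.

For sufficiently negative $u$, we have $(u+v)/2<a_1$ for all $v\in\operatorname{supp}\eta$. In that region $(A_0)_u(A_0)_vK=0$, and so $(A_0)_uL_vK=0$. Therefore $A_0f=0$ on a left half-line.

There $f$ coincides with an element of $S_0$. Both functions are annihilated by the monic operator $L$, so they coincide everywhere, by uniqueness for the initial value problem. The same argument applies on the right, and we obtain

$$f\in S_0\cap S_N .\tag{13}$$

In case (a) this intersection is zero. That is clear if an outer cell is forbidden. Otherwise a nonzero common solution would obey $(V_0-V_N)f=0$, and since its zeros are isolated we would have $V_0\equiv V_N$.

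In case (b), $K$ is square integrable. So is $f$, by (12), and hence $f=0$.

In case (c), (11) gives

$$\iint\zeta(u)K(u,v)\zeta(v)\,du\,dv=\langle L_uL_vK,\eta\otimes\eta\rangle=0 .$$

The Cauchy–Schwarz inequality for the positive form $K$ then gives $\int\bar\xi f=0$ for every test function $\xi$. Again $f=0$.

We have shown that $L_vK=0$ for $v\notin X$. The hypotheses used are unchanged when $u$ and $v$ are exchanged, so also $L_uK=0$ for $u\notin X$.

Let $\mathcal F$ be the space of functions annihilated by $L$ on each cell. It has dimension $n(N+1)$. By the Appendix,

$$K(u,v)=\sum_i\psi_i(u)\,\bar\phi_i(v),\qquad\psi_i,\phi_i\in\mathcal F .\tag{14}$$

This proves the statement about the dimension, and the existence of the limits (9). We may take each of the families $\{\psi_i\}$ and $\{\phi_i\}$ to be linearly independent.

**Step 3.** For $\psi\in\mathcal F$, let $t(\psi)$ be the column of its one-sided derivatives of order less than $n$ at all the interfaces. Every cell has an end point and $L$ is monic, so $t$ is injective.

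The matrix with blocks $C_{ab}$ is $\sum_it(\psi_i)\,t(\phi_i)^\dagger$. By independence, its column space is spanned by the $t(\psi_i)$, and its row space by the $\overline{t(\phi_i)}$. So (M3) places all $t(\psi_i)$ and $t(\phi_i)$ in $\bigoplus_aW_a$.

At an end point of $I_j$, the initial data of $\psi_i$ are therefore those of an element of $S_j$. Both functions are annihilated by $L$, so they agree on $I_j$. The contact conditions are part of the definition of $W_a$. Hence $\psi_i\in\mathcal E$, and likewise $\phi_i\in\mathcal E$, so $\rho$ is physical.

*Sharpness.* If (a) fails, then $S_0=S_N\ne0$. Choose a real $f\ne0$ in this space and a real test function $g\neq0$ supported in one cell. Put

$$K=f(u)g(v)+g(u)f(v).$$

Each strip has $I_0$ or $I_N$ as a mirror cell, so $L_Jf=0$ and (M1) holds. The kernel is smooth and vanishes near $X\times X$, so (M2) and (M3) hold.

By Step 3, a physical kernel with vanishing corner matrices is zero. This kernel is not zero, so it is unphysical. It is square integrable if $f$ is. ∎

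The theorem also determines the bound-state spectrum. Suppose the kernel (14) is square integrable. Pairing it with test functions dual to the $\bar\phi_i$ shows that each $\psi_i$ is square integrable, and the same holds for the $\phi_i$. Under (a) or (b), the linear problem (M1)–(M3) thus has a nonzero square-integrable solution exactly when $E$ is an eigenvalue. For a simple eigenvalue the solution is unique up to a factor.

### 5.3 Infinite square well

As an illustration, take a free particle between Dirichlet walls at $0$ and $\ell$, with $E=k^2\ne0$. Here $L=p^2-k^2$, and $\rho$ vanishes outside the well.

By (14) and (M3), $K$ vanishes on the edges of the square $[0,\ell]^2$. So $L_uL_vK=\sum c_{ab}\,\delta(u-a)\,\delta(v-b)$, with four constants $c_{ab}$. In phase space this reads

$$(p^2-k^2)\star\rho\star(p^2-k^2)=\frac1{2\pi}\sum_{a,b\in\{0,\ell\}}c_{ab}\,e^{-ip(a-b)}\,\delta\Big(x-\frac{a+b}2\Big).\tag{15}$$

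There is a source at the centre of the well, where a loss of smoothness was noted in [6].

At fixed $p$, (15) is an ordinary differential equation in $x$. Its operator is even in $\partial_x$ and annihilates $e^{2i(p\pm k)x}$. Since $\rho$ has compact support in $x$, the integral of the right side against these exponentials must vanish:

$$\sum_be^{2ipb}e^{\pm ikb}\big(c_{0b}+c_{\ell b}\,e^{\pm ik\ell}\big)=0\quad\text{for all }p .$$

Each bracket vanishes separately, so a nonzero solution requires $\sin k\ell=0$. The exponentials $e^{-2i(p\pm k)x}$ give the same relations in the second index. The $c_{ab}$ are then fixed up to a common factor, and $\rho$ follows by integrating (15) from the left.

### 5.4 Arbitrary smooth potentials

The operator $L$ can be dispensed with in two ways. Both apply to all smooth $V_j$.

The first gives the second conjecture of [3] in its simplest form. Let $X=\{0\}$, with $\psi$ and $\psi'$ continuous there.

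*A positive $\rho$ is physical if and only if it satisfies (2) and neither $\partial_x\rho$ nor $\partial_x^3\rho$ jumps at $x=0$.*

Assume (2). If $\eta$ is a real test function supported in $I_j$, then $\eta\otimes\eta$ is supported over the strip $I_j$. The argument of case (c), with $\zeta=A_j\eta$, gives $(A_j)_vK=0$ for $v\in I_j$, and similarly in $u$.

So $K$ has the form (14), with piecewise solutions as factors. By positivity it can be written as $\sum_i\psi_i(u)\bar\psi_i(v)$. Write $\psi_i=f_i+\theta d_i$, with $f_i\in S_0$ and $f_i+d_i\in S_1$. By (10), terms with a smooth factor produce no jumps. The jumps of $\rho$ are therefore those of

$$\frac{\theta(x)}\pi\sum_i\int_{-x}^xdy\,e^{-2ipy}\,d_i(x+y)\,\bar d_i(x-y).$$

This gives

$$[\partial_x\rho]_0=\frac2\pi\sum_i|d_i(0)|^2,$$

and, when that jump vanishes,

$$[\partial_x^3\rho]_0=\frac8\pi\sum_i|d_i'(0)|^2 .$$

The analogue of the last formula at a Dirichlet wall appears in [4]. Both jumps vanish exactly when every $\psi_i$ is continuously differentiable. Since physical functions satisfy (2), the statement follows.

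The second way works for every $N$ and needs none of (a)–(c). Its cost is a larger set of unknowns. As in [6, 11], write $\rho=\sum\rho_{jk}$, where the kernel $K_{jk}$ vanishes outside $I_j\times I_k$. Blocks involving a forbidden cell are set to zero.

*The sum $\rho$ is physical if and only if each block satisfies*

$$(H_j-E)\star\rho_{jk}\star(H_k-E)=0\tag{16}$$

*on all strips, each block satisfies (M2), and $\rho$ satisfies (M3), with $n=2$.*

Necessity of (16) holds because $A_j$, applied to a solution cut off to $I_j$, is supported at the ends of that cell. The other conditions are necessary as before.

Conversely, Step 1 shows that $(A_j)_u(A_k)_vK_{jk}$ is supported in $X\times X$. Form (12) with $K_{jk}$ and $\zeta=A_k\eta$. The function $f$ solves $A_jf=0$ on the line and vanishes outside $I_j$, so it is zero. The same holds with $u$ and $v$ exchanged. Hence $K_{jk}\in S_j\otimes S_k$ on its rectangle, and Step 3 applies, with $\mathcal F$ the space of piecewise solutions.

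## 6 Conclusion

The ⋆-eigen-⋆ equation holds at $x$ when every chord centred at $x$ has an end at which the local Schrödinger equation is satisfied. This is automatic for a single interface and outside a convex obstacle. It fails in wells and billiards.

With several interfaces in one dimension, the local Hamiltonian must be supplemented by those at the mirror images of the interfaces. The resulting equations can be solved strip by strip and matched by linear conditions. This characterizes the physical Wigner functions, except when the two outer Hamiltonians coincide. In that case positivity suffices. Square integrability suffices too, unless $E$ is an eigenvalue of the common outer Hamiltonian.

We have not treated matching for time-dependent states, or in more than one dimension.

## Appendix: Local solutions and their jumps

Let $B$ and $\tilde B$ be monic operators of positive orders $q$ and $\tilde q$. Let $\Phi$ and $\tilde\Phi$ be the Wronskian matrices of bases $f_i$ and $\tilde f_i$ of their solution spaces. For any distribution $g$, variation of constants gives

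$$\frac d{du}\Big[\Phi^{-1}\big(g,g',\dots,g^{(q-1)}\big)^T\Big]=\pm\,\Phi^{-1}(0,\dots,0,Bg)^T .$$

Define the matrix

$$Z=\Phi(u)^{-1}\,\big(\partial_u^r\partial_v^sK\big)_{r<q,\ s<\tilde q}\ \big(\tilde\Phi(v)^{-1}\big)^T .$$

If $B_uK=\tilde B_vK=0$ on a rectangle, then $Z$ is constant there. So $K$ is a linear combination of the products $f_i(u)\tilde f_j(v)$. This is the fact used in (14).

Suppose instead only that $B_u\tilde B_vK=0$ over a strip. Then $\partial_u\partial_vZ=0$. The region is convex and projects onto the whole of each axis, so $Z=F(u)+G(v)$, with matrices of distributions $F$ and $G$ on the line. Hence

$$K=\sum_if_i(u)\,g_i(v)+\sum_ih_i(u)\,\tilde f_i(v)\tag{17}$$

there, with distributions $g_i$ and $h_i$.

The right side of (17) is defined on the whole plane. Each term has one smooth factor, so, as in (10), it is a smooth function of $x$ with values in the distributions in $y$. All one-sided limits at the edges of the strip therefore exist. When $L_J=1$, the kernel vanishes on the strip and the limits are zero.

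Finally, a locally integrable $K$ has no part concentrated on the lines $x=m$. With braces denoting the derivative taken strip by strip,

$$\partial_x^sK=\{\partial_x^sK\}+\sum_m\sum_{r<s}\delta^{(s-1-r)}(x-m)\,[\partial_x^rK]_m .\tag{18}$$

In the variables $(x,y)$, the operator $B_u\tilde B_v$ has smooth coefficients and order $q+\tilde q$. If it annihilates $K$ on every strip, the terms in braces cancel. Then $B_u\tilde B_vK$ is supported within the supports of the jumps $[\partial_x^rK]_m$ with $r<q+\tilde q$, as used in Step 1.
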